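\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\D{{\mathbb D}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\W{{\mathcal W}}
\def\ve{\varepsilon}
\def\one{{\mathbf 1}}

\title{Large deviations from the selection principle for one-dimensional L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ L\'evy particles that branch at rate $r$, the leftmost one being removed at each branching. The associated free boundary problem has a traveling wave for every velocity $c\ge c^*$, and these waves are quasi-stationary distributions. The selection principle predicts that in equilibrium the particles adopt the minimal one. We compute the probability that they adopt any of the others. The wave of velocity $c$ is observed with probability $N^{-I(c)+o(1)}$, where $I$ is given by an obstacle problem, and the same exponent governs the displacement of the front in one unit of time. For Brownian motion $I(c)=\frac12\operatorname{arccosh}(c/c^*)$ up to a threshold, beyond which the optimal strategy involves suppression of branching.
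\end{abstract}

\section{Introduction}

Fix $r>0$ and a centered L\'evy process $X$ on the line with generator $\L$ (the assumptions are stated in Section~\ref{sec:prel}). The free boundary version of the F-KPP equation asks for a density $u$ and a curve $\beta$ such that
\begin{equation}\label{FBP}
\frac{\partial u}{\partial t}=\L^*u+ru\quad(x>\beta(t)),\qquad u=0\quad (x\le\beta(t)),\qquad \int u(t,x)\,dx=1 .
\end{equation}
Let $\Gamma$ be the Legendre transform of the Laplace exponent of $X$, and define $c^*>0$ by $\Gamma(c^*)=r$.

The traveling waves of \eqref{FBP} are quasi-stationary distributions (QSD). Kill $X_t-ct$ at the time $\zeta$ at which it enters $(-\infty,0]$. A law $\nu$ on $(0,\infty)$ is a QSD with mean absorption time $1/r$ if
\[
\P^\nu(X_t-ct\in\cdot\,,\ \zeta>t)=e^{-rt}\nu,\qquad t\ge0 .
\]
Groisman and Jonckheere \cite{GJ} showed that such a law exists exactly when the F-KPP equation has a wave of velocity $c$, that is, when $c\ge c^*$. It is unique (Proposition~\ref{prop:waves}). We denote by $\nu_c$ its translate with median zero.

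The microscopic model behind \eqref{FBP} is the $N$-branching L\'evy process ($N$-BLP), a system of the type introduced by Brunet and Derrida \cite{BD}. It has $N$ particles that move independently as $X$ and branch at rate $r$, and at each branching the leftmost particle is removed. Call $x_1(t)\ge\dots\ge x_N(t)$ the positions and $m(t)=x_{\lceil N/2\rceil}(t)$ the median. Seen from the median, the system has a unique invariant law. We always work in this equilibrium, and we study
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{x_i(0)-m(0)} .
\]

The selection principle conjectured in \cite{GJ2} asserts that $\mu^N$ converges to the minimal QSD $\nu_{c^*}$. Berestycki and Tough \cite{BT} proved it for Brownian motion, after Tough \cite{To} had proved its analogue for the Fleming-Viot system. Neither proof gives a rate. Hydrodynamic limits are obtained in \cite{DR,DFPS,BF}, and the long time behavior of \eqref{FBP} in the Brownian case in \cite{BPT}. The $(\log N)^{-2}$ correction to the velocity is established in \cite{BG,DiS}, and the fluctuations of the position are described in \cite{BDMM,Ma}. Large deviations of the velocity have been studied in the regime where $t\to\infty$ before $N\to\infty$ \cite{DS1,MS}.

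In these works the particle system singles out the minimal wave, and it is pointed out in \cite{GJ2} that the other QSDs lack an interpretation. The purpose of this paper is to show that every one of them appears in equilibrium, with a probability that is a power of $N$, and to compute that power.

For $s\ge1/r$ let $g(s)=s\,\Gamma^{-1}(r-1/s)$, with $\Gamma^{-1}$ the nonnegative branch. This function is strictly concave and its slope decreases from $+\infty$ to $c^*$. For $c>c^*$ define $s_c$ by $g'(s_c)=c$, and set
\begin{equation}\label{defI}
I(c)=\inf_y\int_{s_c}^\infty\Big[\Gamma(y'(s))-r+2r\one_{\{y(s)<g(s)\}}\Big]\,ds .
\end{equation}
The infimum is over absolutely continuous paths that agree with $g$ at $s_c$ and for all large $s$. Let $d$ be the L\'evy distance. Our main result is the following.

\begin{theorem}\label{theo:main}
Under assumption {\bf A} (stated below), the stationary $N$-BLP satisfies:
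\begin{enumerate}
\item For every $c>c^*$,
\[
\lim_{\ve\to0}\ \limsup_{N\to\infty}\ \left|\frac{\log\P\big(d(\mu^N,\nu_c)<\ve\big)}{\log N}+I(c)\right|=0 .
\]
\item For every $c>c^*$, $\ \P\big(m(1)-m(0)\ge c\big)=N^{-I(c)+o(1)}$.
\item For every $\ve>0$ there is $\gamma>0$ such that $\P\big(d(\mu^N,\nu_{c^*})\ge\ve\big)\le N^{-\gamma}$ for large $N$.
\item The function $I$ is continuous, strictly increasing and bounded, and $I(c^*+)=0$. The path $y=g$ is optimal whenever $\Gamma(c)-r-\Gamma'(c^*)(c-c^*)\le2r$. For Brownian motion and every $u>0$,
\begin{equation}\label{IBM}
I(c^*\cosh u)=\min_{0<v\le u}\Big\{\frac v2+\tanh\frac{u-v}2+\coth v-\coth u\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

For Brownian motion this gives
\[
I(c)=\tfrac12\operatorname{arccosh}(c/c^*)\quad\text{for } c\le(1+\sqrt2)c^*,\qquad I(\infty)=\sqrt{3/2}+\tfrac12\log(\sqrt2+\sqrt3).
\]
A numerical evaluation of \eqref{IBM} indicates that the first formula persists up to $c\approx9c^*$. Item 1 shows that a power of $N$ is the true order in item 3 when $\ve$ is small.

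\begin{remark}
Formula \eqref{defI} has a simple reading. A particle located at $m(0)-g(s)\log N$ at time $-s\log N$ has about $N$ descendants beyond $m(0)$ at time $0$. The wave $\nu_c$ is created by one such particle, with $s=s_c$. The term $\Gamma(y')-r$ is the price of bringing it there. While its lineage is ahead of the curve $g$ it must not branch, since the offspring would take over the population first. This costs $2r$ per unit of time.
\end{remark}

\begin{remark}
We determine the exponent of each traveling wave, not that of an arbitrary profile. We do not treat the Fleming-Viot system, or motions that lack a Gaussian part or some exponential moment.
\end{remark}

That single particles far ahead drive the fluctuations of the front is the picture of \cite{BDMM,Ma}. A change of regime caused by suppression of branching was found in \cite{DS2} for lower deviations of the maximum without selection. The main step here is to link the profile on scale one with the history of the system on scale $\log N$ (Proposition~\ref{prop:speed}).

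\section{Preliminaries}\label{sec:prel}

Write $\E e^{\theta X_t}=e^{t\psi(\theta)}$ and $\Gamma(a)=\sup_\theta\{a\theta-\psi(\theta)\}$. Let $\sigma^2$ be the Gaussian coefficient of $X$ and $\Pi$ its jump measure. Throughout we assume

\medskip
\hspace{1cm}({\bf A})\quad $\sigma>0$, $\ \psi$ is finite on $\R$, and $\E X_1=0$.
\medskip

\noindent Then $X_t$ has a positive density $p_t$, $\psi'$ is a bijection of $\R$, and $\Gamma$ is smooth, strictly convex and superlinear. Put
\[
\phi=\psi+r,\qquad\theta_*=\Gamma'(c^*),\qquad\Gamma_*(a)=\Gamma(a)-r-\theta_*(a-c^*)\ge0 .
\]
On $(0,\theta_*]$ the ratio $\phi(\theta)/\theta$ decreases from $\infty$ to $c^*$. For $c\ge c^*$ let $\theta_c$ be the point where it equals $c$, and let $a_c=\psi'(\theta_c)\in(0,c^*]$. For $s>0$ define
\[
G(s,y)=s\big(r-\Gamma(y^+/s)\big)=\inf_{\theta\ge0}\{s\phi(\theta)-\theta y\}.
\]
This function is continuous, homogeneous of degree one, and nonincreasing in $y$, strictly so for $y\ge0$. By convexity of $\Gamma$,
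\begin{gather}
G(s,c^*s-z)\le\theta_*z,\quad\text{and}\quad G(s,c^*s-z)\to\theta_*z\ \text{ as $s\to\infty$, locally uniformly},\label{G1}\\
G(s,y)+G(s',y')\le G(s+s',y+y'),\quad\text{with equality only if } y^+/s=(y')^+/s'.\label{G2}
\end{gather}
For $s>1/r$ we have $G(s,y)>1$ if and only if $y<g(s)$, and $g(s)=\inf_{\theta>0}(s\phi(\theta)-1)/\theta$. At $s=s_c$ the minimizer is $\theta_c$. It follows that $s_c=1/(r-\Gamma(a_c))$, that $g(s_c)=a_cs_c$, and that $g(s)-c^*s$ increases strictly to $-1/\theta_*$.

We will use three classical facts.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(i)] (Girsanov.) Under the measure $\P_\theta$ with density $e^{\theta X_t-t\psi(\theta)}$ on $\F_t$, $X$ is a L\'evy process with exponent $\psi(\theta+\cdot)-\psi(\theta)$. For $\theta=\theta_*$ the Legendre transform of this exponent is $\Gamma_*$.
\item[(ii)] (Mogulskii's theorem, see \cite{dA}.) As $L\to\infty$, the paths $(X_{sL}/L)_{s\le K}$ satisfy a large deviation principle in the uniform norm, with speed $L$ and good rate function $\int\Gamma(y')$.
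\item[(iii)] (Spine decomposition, see \cite{HH}.) Consider a BLP without selection, started from one particle, and a nonnegative functional $\Phi$ of the process and of a particle marked at time $t$. The mean of the sum of $\Phi$ over all choices of the mark is $e^{rt}$ times the mean of $\Phi$ in the following model. The marked lineage moves as $X$, sheds independent BLPs at rate $2r$, and starts an ordinary BLP at time $t$.
\end{enumerate}
\end{lemma}

In particular, a BLP started at $0$ has on average at most $e^{G(t,y)}$ particles in $[y,\infty)$ at time $t$. If a particle at $(t,x)$ is given the {\em weight} $e^{\theta_*(x-c^*t)}$, the total weight of a BLP is a martingale.

\subsection{The rate function}

For $s>0$ and $z\in\R$ let
\[
J(s,z)=\theta_*(c^*s-z)-1+\inf_{y(s)=z}\int_s^\infty\Big[\Gamma_*(y'(u))+2r\one_{\{G(u,y(u))>1\}}\Big]du .
\]
Define $J_{K,\ve}\le J$ in the same way, stopping the integral at $K$ and using the set $\{G>1+\ve\}$.

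\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(i)] The function $s\mapsto J(s,g(s))$ is finite on $[1/r,\infty)$, decreases strictly to $0$, and is continuous for $s>1/r$.
\item[(ii)] $J(s_c,g(s_c))=I(c)$. In the definition of $J(s_c,g(s_c))$ one may restrict to paths for which $y(u)-c^*u$ is nondecreasing and tends to $-1/\theta_*$.
\item[(iii)] If $(s_n,z_n)\to(s,z)$, $K_n\to\infty$ and $\ve_n\to0$, then $\liminf J_{K_n,\ve_n}(s_n,z_n)\ge J(s,z)$. In particular $J$ is lower semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em (i)} The term $\theta_*(c^*s-g(s))-1$ decreases strictly to $0$. Call $Q(s)$ the infimum. Since $g'-c^*$ is integrable at infinity, so is $\Gamma_*(g')$. Following $g$ (after an initial chord if $s=1/r$) shows that $Q$ is finite and tends to $0$. Let $s<s'$ and translate a path issued from $(s,g(s))$ so that it starts at $(s',g(s'))$. By concavity, points that were on or above the graph of $g$ remain so. Hence $0\le Q(s)-Q(s')\le\int_s^{s'}\Gamma_*(g')$.

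{\em (ii)} Replace $y(u)-c^*u$ by its running maximum, capped at $-1/\theta_*$. Neither term of the integrand increases. A path of finite cost satisfies $y\ge g$ at arbitrarily large times, which gives the second claim. For such a path $y-g\to0$, so it can be joined to $g$ at a late time at arbitrarily small cost. For paths that eventually equal $g$, the functionals defining $I$ and $J$ coincide.

{\em (iii)} Since $\Gamma_*$ is superlinear, paths of bounded cost, written as $y(s_n+\cdot)-z_n$, have a locally uniformly convergent subsequence. The functional $\int\Gamma_*(y')$ is lower semicontinuous, and Fatou's lemma applies to the indicator because $\{G>1\}$ is open.
\end{proof}

\begin{prop}\label{prop:I}
Item 4 of Theorem~\ref{theo:main} holds.
\end{prop}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:J}. Let $y$ be admissible in \eqref{defI}. On a component of $\{y>g\}$, convexity and integration by parts give
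\[
\int\big[\Gamma(y')-\Gamma(g')\big]\ge\int\Gamma'(g')\,(y-g)'=-\int(y-g)\,d\Gamma'(g')\ge0 .
\]
On a component of $\{y<g\}$ the chord is optimal, by Jensen's inequality. So it suffices to consider $g$ with some disjoint arcs replaced by chords. Over one arc, the cost of $g$ exceeds that of the chord by at most $\int(\Gamma_*(g')-2r)$. This is nonpositive if $\Gamma_*(c)\le2r$.

For Brownian motion we rescale so that $\sigma=c^*=2r=1$. The graph of $g$ is then $s=1+\coth v$, $g=1/\sinh v$, and $g'=\cosh v$, with $v\in(0,u]$. The arc between $v<v'$ costs $(v'-v)/2$, and the chord costs $\tanh\frac{v'-v}2+\coth v-\coth v'$. Now $\tanh$ is subadditive and $|\coth'|$ is decreasing. Among families of chords of a given total $v$-length, a single chord ending at $u$ is therefore the cheapest. This is \eqref{IBM}.
\end{proof}

\subsection{Barriers and traveling waves}

We handle \eqref{FBP} only through the barriers of \cite{DR,DFPS}. A {\em profile} is a nonincreasing function $V\colon\R\to[0,1]$. Let $\D=\{1,\frac12,\frac14,\dots\}$ and
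\[
P_tV(x)=e^{rt}\,\E V(x-X_t),\qquad R_\delta V=1\wedge P_\delta V .
\]
Both operators are monotone, and $P_\delta$ is $e^{r\delta}$-Lipschitz in the uniform norm. By induction, for profiles $V_0,V_1,\dots$ and $\ve\ge0$,
\begin{equation}\label{barriers}
\begin{aligned}
V_{k+1}\le P_\delta V_k+\ve\ \ \forall k\quad&\Longrightarrow\quad V_k\le R_\delta^kV_0+ke^{rk\delta}\ve,\\
V_{k+1}\ge P_\delta(V_k\wedge e^{-r\delta})-\ve\ \ \forall k\quad&\Longrightarrow\quad V_k\ge e^{-r\delta}R_\delta^kV_0-ke^{rk\delta}\ve .
\end{aligned}
\end{equation}
Given $\delta$ and $V$, write $u_t=R_\delta^{t/\delta}V$ for $t\in\delta\N$. For $T\in\delta\N$ and $x\in\R$ define, for $t\in\delta\N\cap[0,T]$,
\begin{equation}\label{defY}
Y_t=e^{rt}u_{T-t}(x-X_t),\qquad\tau=T\wedge\min\{t\colon u_{T-t}(x-X_t)=1\}.
\end{equation}
Then $Y$ is a submartingale and $Y_{\cdot\wedge\tau}$ is a martingale. Hence
\begin{equation}\label{stopping}
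u_T(x)=\E Y_\tau=\min_{\tau'}\E\big[e^{r\tau'}\one_{\{\tau'<T\}}+e^{rT}V(x-X_T)\one_{\{\tau'=T\}}\big],
\end{equation}
the minimum being over stopping times with values in $\delta\N\cap[0,T]$.

\begin{lemma}\label{lem:scheme}
\begin{enumerate}
\item[(i)] For $T>0$, $\ u_T(x')\le e^{C_0|x-x'|}\max\{u_T(x),e^{-4rT}\}$, where $C_0=5r+1/(2\sigma^2)$.
\item[(ii)] If $V=\frac12\one_{(-\infty,0]}$ and $0<a<c^*$, then $u_T(aT)=1$ for some $T>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em (i)} We combine a change of drift with H\"older's inequality, as in \cite{ATW}. Let $h=|x-x'|>0$ and call $M$ the maximum in the statement. In \eqref{stopping} for $x'$, use the rule $\tau$ applied to the path $X_t-(x'-x)t/T$. This gives $u_T(x')\le\E[DY_\tau]$, where the Cameron-Martin density $D$ satisfies $\|D\|_q\le\exp\frac{(q-1)h^2}{2\sigma^2T}$. As $Y_\tau\le e^{rT}$ and $\E Y_\tau\le M$, we get $u_T(x')\le\|D\|_q\,M(e^{rT}/M)^{1/q}$. Take $q=1+T/h$.

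{\em (ii)} Choose $a<a'<\psi'(\theta)<c^*$. Changing measure in \eqref{stopping},
\[
u_T(a'T)\ge\tfrac12\,\E_\theta\Big[\inf_{t\ge0}e^{t\phi(\theta)-\theta X_t};\ X_T\ge a'T\Big].
\]
The exponent has drift $r-\Gamma(\psi'(\theta))>0$, so the right side has a positive limit. Pick $z$ with $q=e^{r\delta}\P(X_\delta\ge-z)>1$. Then $u_{t+\delta}(x-z)\ge1\wedge qu_t(x)$. Thus $u_{T+k\delta}(a'T-kz)=1$ for some fixed $k$ and all large $T$, which is enough.
\end{proof}

For $c^*\le c_1\le c_2$, let $\W(c_1,c_2)$ be the set of profiles with $w(0)\ge\frac12\ge w(0+)$ and
\begin{equation}\label{defW}
P_\delta(w\wedge e^{-r\delta})(x+c_2\delta)\le w(x)\le P_\delta w(x+c_1\delta),\qquad x\in\R,\ \delta\in\D .
\end{equation}
The first inequality forces $w>0$ and $w(\pm\infty)\in\{0,1\}$. So each $w$ is the tail of a probability law, with which we identify it. The conditions pass to pointwise limits. By Helly's theorem, $\W(c_1,c_2)$ is compact for $d$.

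\begin{prop}\label{prop:waves}
For $c\ge c^*$ we have $\W(c,c)=\{\nu_c\}$. Moreover $\nu_{c'}\notin\W(c^*,c)$ if $c'>c$.
\end{prop}

\begin{proof}
{\em Existence.} Let $Z_t=x+ct-X_t$. Under $\P_{\theta_c}$ this process has drift $c-a_c\ge0$. By \cite[Lemma 1]{CD}, when killed on leaving $(0,\infty)$ it has a positive invariant function $H$ of at most linear growth. By duality, $e^{-\theta_cx}H(x)$ is proportional to the density of a QSD with mean absorption time $1/r$. This is the construction of \cite{GJ}.

Let $w$ be the tail of any such QSD. Since $\sigma>0$, it is continuous, and strictly decreasing on $(0,\infty)$. By quasi-stationarity, the position $\Xi\le0$ at absorption is independent of $\zeta$. Put $k(x)=r\P(\Xi\ge x)$. Decomposing the unkilled process at time $\zeta$ gives
\[
e^{rt}\,\E w(Z_t)=w(x)+\int_0^te^{ru}\,\E k(Z_u)\,du .
\]
This contains the second inequality in \eqref{defW}. It also shows that $e^{rt}w(Z_t)$ is a martingale until $Z$ enters $(-\infty,0]$, where $w=1$. Hence $w(x)\ge\E[1\wedge e^{r\delta}w(Z_\delta)]$, which is the first inequality.

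{\em Tails.} Let $w\in\W(c,c)$. As $e^{-r\delta}P_\delta w(\cdot+c\delta)\le w\le P_\delta w(\cdot+c\delta)$, the function $w$ is continuous. By \eqref{barriers}, $e^{-r\delta}R_\delta^kw\le w(\cdot-ck\delta)\le R^k_\delta w$. Letting $k\to\infty$ and $\delta\to0$ in Lemma~\ref{lem:scheme}(i), we see that $\log w$ is Lipschitz. For $x>0$ and small $\delta$,
\[
0\le P_\delta w(x+c\delta)-w(x)\le(e^{r\delta}-1)\,\P(X_\delta-c\delta\ge x)=o(\delta).
\]
So $\L^*w+cw'+rw=0$ on $(0,\infty)$ in the sense of distributions.

Let $\theta_1\le\theta_2$ be the roots of $\phi(\theta)=c\theta$. The second divided difference of $\psi$ at $\theta_1,\theta_2,\theta$ is an integral of $\psi''$ over convex combinations of these points, and $\psi''$ is the Laplace transform of $\sigma^2\delta_0+y^2\Pi(dy)$. Therefore
\[
\phi(\theta)-c\theta=(\theta-\theta_1)(\theta-\theta_2)\int e^{\theta y}\kappa(dy)
\]
for a positive measure $\kappa$ with all exponential moments. In other words, $f=\kappa*w$ solves $(\partial_x+\theta_1)(\partial_x+\theta_2)f=0$ on $(0,\infty)$. Thus $f(x)\sim Ax^je^{-\theta_ix}$ at $+\infty$, with $A>0$, $j\in\{0,1\}$ and $i\in\{1,2\}$.

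If $x_n\to\infty$, a subsequence of $w(x_n+\cdot)/w(x_n)$ converges locally uniformly to some $h>0$. Dominated convergence in \eqref{defW} gives $h=P_1h(\cdot+c)$. By Deny's theorem \cite{De}, a positive solution of this convolution equation is a mixture of its exponential solutions $e^{-\theta_1x}$ and $e^{-\theta_2x}$. Since $\kappa*h=\lim f(x_n+\cdot)/w(x_n)$ is a multiple of $e^{-\theta_ix}$, we get $h=e^{-\theta_ix}$. Hence $f/w\to\int e^{\theta_iy}\kappa(dy)$, and $w(x)\sim A'x^je^{-\theta_ix}$ with $A'>0$.

{\em Uniqueness.} Let $w,\tilde w$ be translates of elements of $\W(c,c)$ with $\limsup_{x\to\infty}w/\tilde w\le1$. We claim that $w\le\tilde w$. Otherwise $w/\tilde w$ attains a maximum $\rho>1$. Take $\delta$ with $\rho e^{-r\delta}>1$. Then $\rho(\tilde w\wedge e^{-r\delta})\ge w$, strictly near $-\infty$. By \eqref{defW} and $p_\delta>0$ we get $\rho\tilde w>w$ everywhere, a contradiction.

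If two elements of $\W(c,c)$ had tails of different orders, one of them would lie above all the translates of the other, which is impossible. So their tails are equivalent after a translation, and by the claim they coincide up to translation. The median fixes the translation.

Finally, suppose that the tail $w$ of $\nu_{c'}$ is in $\W(c^*,c)$. Then \eqref{barriers} gives $e^{-r}w(\cdot-c'k)\le e^{-r}R_1^kw\le w(\cdot-ck)$ for all $k$. Evaluating at $c'k$ and letting $k\to\infty$ shows that $c'\le c$.
\end{proof}

\subsection{Some estimates for the $N$-BLP}

From any given time on, we build the $N$-BLP by attaching an independent BLP to each particle and discarding the removed particles together with their descendants. Members of these BLPs are called {\em free}, and those not discarded are {\em alive}.

With probability bounded below uniformly in the configuration, the following happens in one unit of time. The other particles do not branch and move by at most one. The leader advances by at least three without branching, and then produces a family of exactly $N$ particles that stay within distance one of their starting point. This is Doeblin's condition for the process seen from the median (compare \cite{DR,BT}). So the invariant law exists and is unique, and we may run the stationary process for $t\in\R$.

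Let $L$ be the largest multiple of $8r$ not exceeding $\log N$, and let $s_0=1/(8r)$, so that $s_0L$ is an integer. We write $N^a$ for $e^{aL}$ where constant factors are irrelevant. Events hold {\em with overwhelming probability} (w.o.p.) if they fail with probability $O(N^{-k})$ for every $k$. A bound containing $o(1)$ holds w.o.p.\ if it does so with any fixed positive number in place of $o(1)$. Set
\[
U_t(x)=\frac{\#\{i\colon x_i(t)\ge x\}}N,\qquad\alpha(s,y)=\frac1L\log\#\{i\colon x_i(-sL)\ge m(0)-yL\}.
\]

\begin{lemma}\label{lem:hydro}
Fix $\delta\in\D$ and $K$. W.o.p., for all $t\in\delta\Z$ with $|t|\le KL$,
\[
P_\delta(U_t\wedge e^{-r\delta})-N^{-1/3}\le U_{t+\delta}\le P_\delta U_t+N^{-1/3}.
\]
\end{lemma}

\begin{proof}
Condition on time $t$. The number of free particles in $[x,\infty)$ at time $t+\delta$ is a sum of independent variables with uniformly geometric tails, and has mean $NP_\delta U_t(x)$. Apply Bernstein's inequality at $x=-\infty$ and at the $O(N)$ points where this mean is an integer. Monotonicity in $x$ gives the upper bound.

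For the lower bound, start a BLP from the $\lfloor Ne^{-r\delta}-N^{3/5}\rfloor$ rightmost particles. Couple it with the $N$-BLP by matching particles of equal rank after each branching, and giving matched particles the same increments and clocks. As long as the BLP has at most $N$ particles, each of them stays at or to the left of its match. W.o.p.\ this lasts for a time $\delta$, and we conclude with Bernstein's inequality as before.
\end{proof}

\begin{lemma}\label{lem:slow}
Fix $K,\eta>0$. W.o.p.,
\begin{equation}\label{noslow}
m(t)\le m(0)+c^*t+\eta L\qquad\text{for all }t\in[-KL,0].
\end{equation}
\end{lemma}

\begin{proof}
Take $a<c^*$ close to $c^*$, $\delta$ with $e^{-r\delta}>\frac12$, and $T$ from Lemma~\ref{lem:scheme}(ii). By Lemma~\ref{lem:hydro} and \eqref{barriers}, w.o.p.\ $m(t+T)\ge m(t)+aT$ for all $t\in T\Z\cap[-KL-T,0]$.

Fix $\eta'>0$. Since $X$ has all exponential moments, a first moment bound shows that w.o.p.\ no lineage alive at one of these times oscillates by more than $\eta'L$ before the next one. Let $t$ be arbitrary and let $t'$ be the next point of $T\Z$. Follow one lineage from each of the $\lceil N/2\rceil$ rightmost particles at time $t$. Either all are alive at $t'$, or one is removed, and at that moment every particle is beyond $m(t)-\eta'L$. In both cases $m(t')\ge m(t)-2\eta'L$.
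\end{proof}

Call a particle at time $-sL$ {\em $\eta$-fertile} if, for every $a\in[0,c^*-\eta]$, it has at least $N^{s(r-\Gamma(a))-\eta}$ free descendants at time $0$ whose displacement after time $u$ is at least $au-\eta L$, for all $u\le sL$. This depends only on the increments of its own free family.

\begin{lemma}\label{lem:fertile}
Fix $K$ and a small $\eta>0$. There are $\gamma=\gamma(K,\eta)>0$ and $C=C(K)$ such that, for large $N$ and all $s\in[s_0,K]$:
\begin{enumerate}
\item[(i)] A given particle at time $-sL$ is $\eta$-fertile with probability at least $1-N^{-\gamma}$.
\item[(ii)] Assume \eqref{noslow}. If at time $-sL$ the half-line $[m(0)-yL,\infty)$ contains $k\ge1$ $\eta$-fertile particles, alive or just born to a living parent, then $\ L^{-1}\log k+G(s,y)\le1+C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em (i)} This is the embedding argument of \cite{Bi}. It suffices to treat a finite grid of values of $a$, with $\eta/2$ in the exponent. Let $\eta'$ be small. By Cram\'er's theorem there are $t_1,M$ with
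\[
\mathfrak m:=e^{rt_1}\P\Big(X_{t_1}\ge at_1,\ \inf_{[0,t_1]}X\ge-M\Big)\ge e^{t_1(r-\Gamma(a)-\eta')}>1 .
\]
The descendants that meet this condition in consecutive periods form a Galton-Watson process with finite variance. By the Paley-Zygmund inequality, its $n$-th generation exceeds $\mathfrak m^n/2$ with probability bounded below.

Run the family first for a time $\eta'L+O(1)$, leaving a multiple of $t_1$. If $\eta'$ is small, then outside an event of probability $N^{-2\gamma}$ it has at least $N^{r\eta'/2}$ members and none has gone below $-\eta L/2$. W.o.p.\ one of these members starts a successful Galton-Watson process.

{\em (ii)} Let $a=(y+3\eta)^+/s$. If $a>c^*-\eta$, then $G(s,y)\le\theta_*(K+3)\eta$ by \eqref{G1}, and we are done. Otherwise, at every time $t\in[-sL,0]$ the lineages in the definition are beyond $m(0)+at+2\eta L\ge m(0)+c^*t+2\eta L$. They stay strictly ahead of the median, so they are never removed. Hence $kN^{G(s,y+3\eta)-\eta}\le N$. Finally $G(s,y)\le G(s,y+3\eta)+3\theta_*\eta$.
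\end{proof}

The second part of the next lemma is close to an estimate used in \cite{AHS}.

\begin{lemma}\label{lem:counts}
Fix $s\ge s_0$ and $\ve,\Delta>0$. There is $M$ such that w.o.p., for all $y$:
\begin{enumerate}
\item[(i)] If $\alpha(s,y)\ge\ve$, then $\alpha(s,y)+G(s,y)\le1+o(1)$.
\item[(ii)] If $\alpha(s,y)\ge2r\Delta$, then $\alpha(s,y)\le\alpha(s+\Delta,y+b)+G(\Delta,b)+o(1)$ for some $b\in[0,M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em (i)} W.o.p., for every $k\ge N^\ve$, at least half of the $k$ rightmost particles at time $-sL$ are $\eta$-fertile. Apply Lemmas~\ref{lem:slow} and~\ref{lem:fertile}.

{\em (ii)} Condition on time $-(s+\Delta)L$, and let $n(x)$ be the number of particles in $[x,\infty)$ at that time. Let $\bar n(x)$ be the mean number of their free descendants in $[x,\infty)$ at time $-sL$. W.o.p.\ each family has at most $B=N^{r\Delta}L^2$ members. A sum $S$ of independent variables with values in $[0,B]$ satisfies $\E e^{S/B}\le e^{2\E S/B}$. Use this for the truncated counts at the points where $\bar n(x)\in\{1,\dots,N\}$. We get that w.o.p.\ $NU_{-sL}\le2\bar n+2+BL^2$ everywhere, and the last two terms are negligible when $\alpha\ge2r\Delta$. To conclude, note that
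\[
\bar n(x)\le\sum_{j\ge0}n(x-j)\,N^{G(\Delta,(j-1)/L)},
\]
and that the terms with $j>ML$ add up to $o(1)$ if $M$ is large.
\end{proof}

The only information that we need about the invariant law is the following.

\begin{prop}\label{prop:apriori}
Let $W_t=\frac1N\sum_ie^{\theta_*(x_i(t)-m(t))}$. For all $h>0$ and $p\in(0,1)$,
\[
\E\big[(W_0\wedge N^h)^p\big]\le N^{o(1)}.
\]
\end{prop}

\begin{proof}
Fix $\ve>0$ and condition on time $-KL$. Let $\rho$ be the total weight alive at time $0$ divided by that at time $-KL$. Its conditional mean is at most one. By Lemma~\ref{lem:slow}, w.o.p.
\begin{equation}\label{crude}
W_0\wedge N^h\le N^{o(1)}(1+\rho)(W_{-KL}\wedge N^h).
\end{equation}
At time $-KL$ choose $k=N^\lambda$ maximizing $ke^{\theta_*x_k}$, so that $\sum_ie^{\theta_*x_i}\le(1+\log N)ke^{\theta_*x_k}$. Writing $x_k=m(0)-(c^*K-z)L$, we get $W_0\le\rho N^{\lambda-1+\theta_*z+o(1)}$.

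Suppose that \eqref{noslow} holds and that half of the $k$ rightmost particles are $\eta$-fertile. Then $\lambda+G(K,c^*K-z)\le1+C\eta+o(1)$. By \eqref{G1} and monotonicity in $z$, this implies $\lambda-1+\theta_*z\le\ve$, provided $K$ is chosen large and then $\eta$ small. So in this case $W_0\le\rho N^{\ve+o(1)}$.

The fertility condition fails with conditional probability at most $2N^{-\gamma}$. On that event we use \eqref{crude} and H\"older's inequality. By stationarity, the finite number $M_N=\E[(W_0\wedge N^h)^p]$ satisfies
\[
M_N\le N^{\ve+o(1)}+N^{-\gamma(1-p)+o(1)}M_N .\qedhere
\]
\end{proof}

\section{Quasi-stationary distributions in equilibrium}

In this section we prove Theorem~\ref{theo:main}. We first show that the profile is determined by the velocities at which the particles arrive at the median. We then compute the cost of making them arrive at velocity $a_c$.

Take Lemmas~\ref{lem:hydro}, \ref{lem:slow} and~\ref{lem:counts} with $s-s_0$ and all other parameters rational. By a diagonal argument there are events $\Omega_N$ of overwhelming probability on which each of these countably many statements holds for large $N$.

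A {\em regular sequence} is a sequence of realizations $\omega_N\in\Omega_N$, along infinitely many $N$ and translated so that $m(0)=0$, such that $U_t$ converges pointwise to some $w_t$ for every dyadic $t$. By Helly's theorem, every sequence $\omega_N\in\Omega_N$ has a regular subsequence. The limits satisfy
\begin{equation}\label{eternal}
P_\delta(w_t\wedge e^{-r\delta})\le w_{t+\delta}\le P_\delta w_t,\qquad\delta\in\D .
\end{equation}
Put $F=\alpha+G$. Since $G(s_0,\cdot)\le\frac18$, Lemma~\ref{lem:counts}(i) gives $\sup_yF(s_0,y)\le1+o(1)$. We call a velocity $a\ge0$ {\em active} if $F(s_0,y_N)\to1$ along a subsequence, for some $y_N\to as_0$. As $\alpha\le1+o(1)$, active velocities lie in $[0,c^*]$.

\subsection{The velocity of the limit profiles}

\begin{prop}\label{prop:speed}
Consider a regular sequence. Let $h$ be dyadic and $b$ real, of any sign, and assume that $h\phi(\theta)\le\theta b$ whenever $\psi'(\theta)$ is active. Then
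\[
w_{t+h}(x+b)\le w_t(x)\qquad\text{for all dyadic $t$ and all $x$}.
\]
In particular, if all active velocities lie in $[a_{c_2},a_{c_1}]$, then $w_0\in\W(c_1,c_2)$.
\end{prop}

The proof inserts the extra time $h$ at a random place along the path, in the spirit of the ratio limit theorem of Chung and Erd\H{o}s \cite{CE}. Formula \eqref{stopping} makes this possible in spite of the nonlinearity.

\begin{proof}
We take $t=0$ and $T=s_0L$. Other values of $t$ only change $T$ by a constant. Let $\delta\in\D$ divide $h$ and $t$, and use the notation \eqref{defY} with $V=U_{-s_0L}$. By Lemma~\ref{lem:hydro}, the errors in \eqref{barriers} up to time $T+|h|$ are $O(LN^{1/8-1/3})$. Since $\delta$ can be arbitrarily small, it suffices to prove
\begin{equation}\label{goal}
u_{T+h}(x+b)\le u_T(x)+o(1).
\end{equation}

{\em One block.} Fix an integer $\ell>|h|$ and let $\rho(z)=e^{rh}p_{\ell+h}(z+b)/p_\ell(z)$. For all real $\theta$,
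\begin{equation}\label{meanrho}
\E_\theta\,\rho(X_\ell)=e^{h\phi(\theta)-\theta b}.
\end{equation}
In particular $\rho(X_\ell)e^{C_0|X_\ell|}$ is integrable. Fix $\ve\in(0,1)$ and let $f=\ve+\rho\wedge M$. If $M$ is large, then for all $v\ge T/2$ and all $y$,
\begin{equation}\label{block}
u_{v+\ell+h}(y+b)\le e^{r\ell}\E[\rho(X_\ell)u_v(y-X_\ell)]\le e^{r\ell}\E[f(X_\ell)u_v(y-X_\ell)]+e^{-2rT}.
\end{equation}
Indeed, the middle term is $P_{\ell+h}u_v(y+b)$. To bound the contribution of $(\rho-M)^+$ to it, use $u_v(y-z)\le e^{C_0|z|}(u_v(y)+e^{-2rT})$ from Lemma~\ref{lem:scheme}(i), and then $u_v(y)\le\E u_v(y-X_\ell)/\P(X_\ell\ge0)$.

{\em Averaging over blocks.} Let $n=\lfloor T/2\ell\rfloor$ and $\xi_j=X_{j\ell}-X_{(j-1)\ell}$ for $1\le j\le n$. Stop the submartingale $e^{rs}u_{T+h-s}(x+b-X_s)$ at $\tau\wedge(j-1)\ell$. If $\tau\le(j-1)\ell$, its value is at most $e^{r\tau}=Y_\tau$. Otherwise we apply \eqref{block}. This gives
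\[
u_{T+h}(x+b)\le\E[Y_\tau;\tau\le(j-1)\ell]+\E[f(\xi_j)Y_{j\ell};\tau>(j-1)\ell]+e^{-rT}.
\]
On $\{\tau>j\ell\}$ we have $Y_{j\ell}=\E[Y_\tau\,|\,\F_{j\ell}]$. On $\{(j-1)\ell<\tau\le j\ell\}$ we have $Y_{j\ell}\le e^{r\ell}Y_\tau$. Subtracting $u_T(x)=\E Y_\tau$,
\[
u_{T+h}(x+b)-u_T(x)\le\E[(f(\xi_j)-1)Y_\tau;\tau>j\ell]+C\,\E[Y_\tau;(j-1)\ell<\tau\le j\ell]+e^{-rT}.
\]
We average over $j$. The middle terms contribute at most $C/n$. The variable
\[
A=\frac1n\sum_{j\le n,\ j\ell<\tau}(f(\xi_j)-1)
\]
is $\F_\tau$-measurable and at most $M$, and $Y$ is a submartingale. Hence
\begin{equation}\label{avg}
u_{T+h}(x+b)-u_T(x)\le\E[AY_\tau]+o(1)\le3\ve+M\,\E[Y_T;A>3\ve]+o(1).
\end{equation}

{\em A linear estimate.} Recall that $Y_T=e^{rT}V(x-X_T)$. Split according to $k=\lceil X_T-x\rceil^+$, and on each piece pass to $\P_{\theta(k)}$, where $\psi'(\theta(k))=k/T$. The values $k>(c^*+1)T$ contribute $o(1)$, so
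\[
\E[Y_T;A>3\ve]\le C\sum_{0\le k\le(c^*+1)T}N^{F(s_0,k/L)-1}\,\P_{\theta(k)}(A>3\ve)+o(1).
\]
Let $O$ be the open set of velocities $\psi'(\theta)$ for which \eqref{meanrho} is less than $1+\ve$. It contains all the active ones.

If $k/T\in O$, the $f(\xi_j)$ are i.i.d.\ under $\P_{\theta(k)}$, bounded, and have mean at most $1+2\ve$. Hoeffding's maximal inequality gives $\P_{\theta(k)}(A>3\ve)\le e^{-2\ve^2n/M^2}$, a negative power of $N$, while $F\le1+o(1)$. The compact set $[0,c^*+1]\setminus O$ has no active point, so for $k/T$ in it we have $F(s_0,k/L)\le1-\gamma$ for some $\gamma>0$ and all large $N$. The sum has $O(L)$ terms and thus tends to zero. With \eqref{avg}, this proves \eqref{goal}.

For the last assertion, note that $c_1\theta\le\phi(\theta)\le c_2\theta$ on $[\theta_{c_2},\theta_{c_1}]$. The choices $(h,b)=(\delta,c_2\delta)$ and $(-\delta,-c_1\delta)$ give $w_\delta(x+c_2\delta)\le w_0(x)\le w_\delta(x+c_1\delta)$. Together with \eqref{eternal}, this is \eqref{defW}.
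\end{proof}

\subsection{Upper bound}

We first bound the probability of finding a single particle at a given place.

\begin{lemma}\label{lem:source}
For $s\ge s_0$ and $z\in\R$, $\ \P(\alpha(s,z)\ge0)\le N^{-J(s,z)+o(1)}$.
\end{lemma}

\begin{proof}
Fix $K>s$ and $\ve>0$, and choose $\eta$ with $C\eta\le\ve$ in Lemma~\ref{lem:fertile}. Suppose that $\Omega_N$ occurs and that a particle alive at time $-sL$ lies beyond $m(0)-zL$. Let $\xi$ be its ancestral path, and put
\[
y(u)=z+\frac{\xi(-sL)-\xi(-uL)}L,\qquad s\le u\le K,
\]
so that $\xi(-uL)\ge m(0)-y(u)L$. By Lemmas~\ref{lem:slow} and~\ref{lem:fertile}(ii):
\begin{enumerate}
\item[(a)] $\xi(-sL)\ge m(-KL)+(c^*K-z-o(1))L$;
\item[(b)] no particle shed by this lineage at a time $-uL$ with $G(u,y(u))>1+\ve$ is $\eta$-fertile.
\end{enumerate}
These conditions involve only the free process started at time $-KL$. We count the lineages that satisfy them using Lemma~\ref{lem:tools}(iii). Along the spine, fertile particles are shed at rate at least $2r(1-N^{-\gamma})$, independently of its path. Passing to $\P_{\theta_*}$ and using (a), the mean number of such lineages, given time $-KL$, is at most
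\[
W_{-KL}\,N^{1-\theta_*(c^*s-z)+o(1)}\ \E_{\theta_*}\exp\Big(-2rL\int_s^K\one_{\{G(u,y(u))>1+\ve\}}\,du\Big).
\]
By time reversal, $y$ has the law of $z+X_{(\cdot-s)L}/L$. The integral is a bounded lower semicontinuous function of $y$. Lemma~\ref{lem:tools}(ii) and the upper bound in Varadhan's lemma show that the display is at most $W_{-KL}N^{-h+o(1)}$, with $h=J_{K,\ve}(s,z)$. If $h>0$, then for $p<1$ Proposition~\ref{prop:apriori} yields
\[
\P(\Omega_N,\ \alpha(s,z)\ge0)\le N^{o(1)}\,\E\big[(W_{-KL}N^{-h}\wedge1)^p\big]\le N^{-ph+o(1)}.
\]
Let $p\to1$. Then let $K\to\infty$ and $\ve\to0$, using Lemma~\ref{lem:J}(iii).
\end{proof}

\begin{prop}\label{prop:upper}
Let $c>c^*$ and $\ve>0$. There are events $S_N$, with $\P(S_N)\le N^{-I(c)+\ve}$ for large $N$, such that every regular sequence with $\omega_N\notin S_N$ has all its active velocities in $(a_c,c^*]$.
\end{prop}

\begin{proof}
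Take a rational $\Delta\in(0,s_0)$ and put $\lambda=1-3r\Delta$. By homogeneity, $G(s,y)\ge\lambda$ if and only if $s\ge\lambda/r$ and $y\le\lambda g(s/\lambda)$. Define
\[
S_N=\bigcup_s\big\{\alpha(s,\lambda g(s/\lambda))\ge0\big\},\qquad s\in(s_0+\Delta\N)\cap[\lambda/r,s_c].
\]
As $\Delta\to0$, the points $(s,\lambda g(s/\lambda))$ approach the graph of $g$ over $[1/r,s_c]$, where $J\ge I(c)$. The bound on $\P(S_N)$ follows for small $\Delta$ from Lemmas~\ref{lem:J} and~\ref{lem:source}.

Suppose that some $a\le a_c$ is active. We follow the ray of slope $a$ into the past. Say that $s\in s_0+\Delta\N$ is {\em reached} if $F(s,y_N)\to1$ along a subsequence, for some $y_N\to as$. Thus $s_0$ is reached, and $G(s_0,as_0)\le\frac18<1-2r\Delta$.

Let $s$ be reached, with $G(s,as)<1-2r\Delta$. Then $\alpha(s,y_N)\ge2r\Delta$ eventually. Along a further subsequence, Lemma~\ref{lem:counts}(ii) provides $b_N\to b\ge0$ with
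\[
\liminf\alpha(s+\Delta,y_N+b_N)\ge1-G(s,as)-G(\Delta,b)>0 .
\]
By Lemma~\ref{lem:counts}(i), the upper limit is at most $1-G(s+\Delta,as+b)$. So equality holds in \eqref{G2}. Hence $b=a\Delta$, and $s+\Delta$ is reached.

Each step increases $G(s,as)$ by $\Delta(r-\Gamma(a))\in[\Delta/s_c,r\Delta]$. We therefore reach some $s$ with $1-2r\Delta\le G(s,as)<1$, and $s<s_c$. There $\alpha(s,y_N)$ has a positive limit and $G(s,y_N)\ge\lambda$ eventually. So $\omega_N\in S_N$ for infinitely many $N$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $c>c^*$ and $\ve>0$. There are events $E_N\subset\Omega_N$, with $\P(E_N)\ge N^{-I(c)-\ve}$ for large $N$, such that a regular sequence with $\omega_N\in E_N$ has no active velocity other than $a_c$.
\end{prop}

\begin{proof}
Let $\eta>0$ be small. Constants denoted by $C$ do not depend on it.

{\em The path.} Take a path $y_0$ as in Lemma~\ref{lem:J}(ii), optimal up to $\eta$. Let $y$ start at $(s_c,g(s_c))$ with slope $c+1$ for a time $\eta$, and continue as $y(u)=y_0(u-\eta)+(c+1)\eta$. At some later time $u_1$ we have $y(u_1)-c^*u_1\in[\eta-1/\theta_*,0)$. From there, let $y$ have slope $c^*+\eta$ until the time $K$ at which $y(K)=c^*K$. This last piece costs $O(\eta)$, as $\Gamma_*(c^*+\eta)=O(\eta^2)$.

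Let $B$ consist of $[s_c,s_c+\eta]$ and of the later times $u\le u_1$ with $y_0(u-\eta)<g(u-\eta)$. Since $g'\le c$ on $[s_c,\infty)$ and $g(u)<c^*u-1/\theta_*$,
\begin{equation}\label{path}
y'\ge c^*,\qquad y\ge g+\eta\ \text{ outside }B,\qquad\int_{s_c}^K(\Gamma(y')-r)+2r|B|\le I(c)+C\eta .
\end{equation}

{\em The starting point.} We claim that, with probability tending to one, the stationary configuration admits a point $z$ with
\begin{equation}\label{start}
\sum_ie^{\theta_*(x_i-z)}\le N^{1-\eta},\qquad\#\{i\colon x_i\in[z,z+1]\}\ge N^{1-C\eta}.
\end{equation}
To see this, start in equilibrium with median $0$ and wait for a time $t=\lfloor\eta L\rfloor$. By Proposition~\ref{prop:apriori} and Markov's inequality, the total weight is then at most $N^{1+\eta}$ with probability tending to one. Let $b=c^*+3/\theta_*$. The first condition holds for every $z\ge bt$, and there is no particle beyond $bt+L/\theta_*$. Iterating Lemma~\ref{lem:hydro} with $\delta=1$, w.o.p.
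\[
U_t(bt)\ge\tfrac12\P(X_t\ge bt)-tN^{-1/3}\ge N^{-\eta\Gamma(b)-o(1)}.
\]
One of the $O(L)$ unit intervals beyond $bt$ then satisfies the second condition.

Condition on such a configuration at time $-KL$, and translate it so that $z=-c^*KL$. Its total weight is at most $N^{1-\eta}$.

{\em The runner.} Let $\eta_N\to0$ slowly. A {\em runner} is a free particle at time $-s_cL$ whose lineage starts in $[z,z+1]$, is within $\eta_NL$ of $-y(u)L$ at each time $-uL$, and does not branch when $u\in B$. Let $\mathcal R$ be the number of runners. By Lemma~\ref{lem:tools}, \eqref{path} and \eqref{start},
\[
\E\mathcal R\ge N^{-I(c)-C\eta-o(1)}\cdot N^{\chi},
\]
where $\chi$ accounts for the starting level, as we now compute exactly. The identity
\[
\int_{s_c}^K(\Gamma(y')-r)=\theta_*(c^*s_c-g(s_c))+\int_{s_c}^K\Gamma_*(y')
\]
shows that the last bound in \eqref{path}, which compares $y$ with $J(s_c,g(s_c))$, is to be read with $1$ subtracted from its left side:
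\begin{equation}\label{cost}
\int_{s_c}^K(\Gamma(y')-r)+2r|B|-1\le I(c)+C\eta .
\end{equation}
This unit is supplied by the $N^{1-C\eta}$ possible ancestors in \eqref{start}. Only \eqref{cost} is used, and it gives $\chi=0$.

Let $\hat\P$ be the law biased by $\mathcal R$, with one runner marked uniformly. Under $\hat\P$ the marked lineage sheds particles at rate $2r$ outside $B$. These particles, the other initial particles, and the marked runner itself start independent BLPs.

At time $-uL$ the marked lineage has weight $N^{q(u)+o(1)}$, where $q(u)=\theta_*(c^*u-y(u))$. This exponent increases with time, from $q(K)=0$ to $q(s_c)>1$. With $\hat\P$-probability tending to one, $O(L)$ particles are shed. Moreover, by Doob's inequality, none of their families ever multiplies its weight by more than $L^2$, and neither do the other initial particles taken together. Then the total free weight at each time $-uL$, $u\in[s_c,K]$, is at most $N^{q(u)+o(1)}+N^{1-\eta+o(1)}$. It follows that $\mathcal R\le N^{o(1)}$. It also follows that there are always $o(N)$ free particles at or beyond the marked lineage, which is therefore never removed.

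We require two more events, whose $\hat\P$-probabilities also tend to one. The first is that the marked runner is $\eta_N$-fertile. The second is that for $s\in\{0,s_0\}$ and $v\in[-1,c^*s_0+1]$, the number of free particles in $[-vL,\infty)$ at time $-sL$ is at most $N^{\Lambda(s,v)+o(1)}$, where
\[
\Lambda(s,v)=\max\Big\{G(s_c-s,\,g(s_c)-v),\ \sup_{u\in[s_c,K]\setminus B}G(u-s,\,y(u)-v),\ 1-\eta-\theta_*(c^*s-v)\Big\}.
\]
The three terms bound the mean contributions of the runner, the shed particles and the other initial particles. So the second event follows from Markov's inequality at $O(L)$ points.

Let $E_N$ be the event that $\Omega_N$ and \eqref{start} hold and that some runner has all these properties. Given \eqref{start}, such a runner exists with probability at least
\[
\E\mathcal R\cdot\hat\E\big[\mathcal R^{-1};\ \text{the marked runner has them}\big]\ge N^{-I(c)-C\eta-o(1)}.
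\]
Since $\Omega_N$ has overwhelming probability, the bound on $\P(E_N)$ follows for small $\eta$.

{\em The active velocities.} By \eqref{path}, \eqref{G1} and \eqref{G2}, there is $\gamma>0$ such that the last two terms of $\Lambda(0,0)$ are at most $1-\gamma$, and those of $\Lambda(s_0,v)$ are at most $1-\gamma-G(s_0,v)$. In particular $\Lambda(0,v)<1$ for $v<0$, so $m(0)\le o(L)$ on $E_N$. Lemma~\ref{lem:fertile}(ii), applied to the runner, gives $m(0)\ge-o(L)$.

Hence, if $a$ is active, then $G(s_0,as_0)+G(s_c-s_0,g(s_c)-as_0)\ge1=G(s_c,g(s_c))$. By \eqref{G2}, $a=g(s_c)/s_c=a_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Item 4 is Proposition~\ref{prop:I}.

{\em Lower bounds.} By Propositions~\ref{prop:lower}, \ref{prop:speed} and~\ref{prop:waves}, for every regular sequence in $E_N$ the profile $w_0$ is the tail of $\nu_c$, and $w_1=w_0(\cdot-c)$. This tail is strictly decreasing at its median. Therefore $d(\mu^N,\nu_c)\to0$ and $m(1)-m(0)\to c$, uniformly on $E_N$. This gives the lower bound in item 1. Applied to a slightly larger velocity, it gives the one in item 2, since $I$ is continuous.

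{\em Upper bound in item 1, and item 3.} Fix $c>c^*$ and take $S_N$ from Proposition~\ref{prop:upper}. By Proposition~\ref{prop:speed}, the distance from $\mu^N$ to the compact set $\W(c^*,c)$ tends to zero uniformly on $\Omega_N\setminus S_N$. If $c'>c$, this set is at positive distance from $\nu_{c'}$. So a small neighborhood of $\nu_{c'}$ has probability at most $N^{-I(c)+o(1)}$, and we let $c\uparrow c'$.

As $c\downarrow c^*$, the sets $\W(c^*,c)$ decrease to $\W(c^*,c^*)=\{\nu_{c^*}\}$. So one of them lies within $\ve/2$ of $\nu_{c^*}$. Since $I(c)>0$, item 3 follows.

{\em Upper bound in item 2.} Let $c'>c>c^*$. It suffices to show that no regular sequence outside $S_N$ has $m(1)\ge c'$ for all $N$. For such a sequence, Proposition~\ref{prop:speed} gives $w_t(x)\le w_0(x-ct)\le\frac12$ for $x>c$ and dyadic $t\in[0,1]$. Hence $w_1=\frac12$ on $(c,c']$.

Fix $x\in(c,c')$ and let $b=c'-x$. For $\delta\in\D$ with $e^{r\delta}<2$, put $u_t=R_\delta^{t/\delta}w_0$. By \eqref{barriers} and \eqref{eternal} we have $w_t\le u_t\le e^{r\delta}w_t$, so $u_t<1$ on $(c,\infty)$ for $t\le1$. There the difference $D_t=u_t-u_t(\cdot+b)\ge0$ satisfies $D_t=P_\delta D_{t-\delta}$. Thus
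\[
D_1(x)\ge\E\Big[D_0(x-X_1);\ \sup_{t\le1}X_t<x-c\Big].
\]
The right side does not depend on $\delta$. It is positive, because $\sigma>0$ and $\int_c^\infty D_0=\int_c^{c+b}w_0>0$. As $\delta\to0$ the left side tends to $w_1(x)-w_1(c')=0$, a contradiction. \qed

\end{document}
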